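\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb H}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\be}{\mathbf e}\newcommand{\bv}{\mathbf v}
\newcommand{\bt}{\mathbf t}\newcommand{\bn}{\mathbf n}
\newcommand{\one}{\mathbf 1}\newcommand{\Hs}{H_\sharp}\newcommand{\Hb}{H_{\rm bulk}}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\title{Discrete honeycombs, arbitrary straight edges and edge states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the tight binding model of graphene cut along a straight line. Fefferman, Fliss and
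Weinstein classified its zero energy edge states when the line is rational. We treat all slopes and
all energies. An irrational edge has no edge state, at any energy or quasimomentum: the Hamiltonian
is purely absolutely continuous, and every wave packet leaves the edge. For a rational edge, no
eigenvalue lies inside a band and no dispersive edge state curve reaches a band crossing. Dispersive
edge states do exist for all but finitely many edges of armchair type. Thus, apart from finitely
many directions, a straight edge carries edge states if and only if it is rational.
\end{abstract}
\maketitle

\section{Introduction}

In the tight binding model of graphene, an electron hops between neighboring sites of a honeycomb
$\HH$. Cut $\HH$ along a line $\mathbf l$, keep the set $\HH_\sharp$ of sites in one closed
half-plane, and let $\Hs$ be the nearest neighbor Hamiltonian on $l^2(\HH_\sharp)$. An \emph{edge
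state} is a solution of $\Hs\psi=E\psi$ which is a plane wave along $\mathbf l$ and square integrable
across it. Edge states with parallel quasimomentum $k$ are the eigenfunctions of an operator $\Hs(k)$,
defined in Section \ref{sec:fibers}.

The edge is \emph{rational} if it is parallel to a primitive vector
$\bv_1=a_{11}\mathring\bv_1+a_{12}\mathring\bv_2$ of the period lattice. It is then of
\emph{armchair type} if $a_{11}\equiv a_{12}\bmod 3$, and of \emph{zigzag type} otherwise. The main
theorem of Fefferman, Fliss and Weinstein \cite[Theorem 1.2]{FFW} says that a zigzag-type edge has
one zero energy edge state for each $k$ in an explicit arc, and that an armchair-type edge has none.
They asked whether irrational edges carry edge states, and how waves evolve near such edges. For
non-zero energies their evidence was numerical. It suggested that every non-classical rational edge
has dispersive edge state curves, that these bifurcate from the band crossings, and that the
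classical armchair edge is the only rational edge with no edge state at all.

\subsection{Summary of results}

Our main result settles the irrational case, with no Diophantine condition and no exceptional set of
quasimomenta.

\begin{theorem}[Irrational edges]\label{th:irr}
Let $\mathbf l$ be any irrational line.
\begin{enumerate}
\item[(a)] For every $k\in\R$, the spectrum of $\Hs(k)$ is purely absolutely continuous. In
particular there is no edge state, of zero or non-zero energy.
\item[(b)] The spectrum of $\Hs$ on $l^2(\HH_\sharp)$ is purely absolutely continuous. For every
$\psi\in l^2(\HH_\sharp)$ and every strip $S$ parallel to $\mathbf l$,
$\|\one_S\,e^{-it\Hs}\psi\|\to0$ as $|t|\to\infty$.
\end{enumerate}
\end{theorem}

For a rational edge, the essential spectrum of $\Hs(k)$ consists of two symmetric bands separated by
a gap $(-\eta(k),\eta(k))$. The gap closes at the \emph{band crossings}, which are $k=0$ for
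armchair type and $k=\pm2\pi/3$ for zigzag type, modulo $2\pi$ \cite[\S3]{FFW}. Let $d(k)$ be the
distance from $k$ to the band crossings.

\begin{theorem}[Rational edges, non-zero energies]\label{th:rat}
For rational edges the following hold.
\begin{enumerate}
\item[(a)] The spectrum of $\Hs(k)$ in $\{|E|>\eta(k)\}$ is purely absolutely continuous.
\item[(b)] No curve of non-zero eigenvalues in the gap is constant on an interval.
\item[(c)] For each edge there is $\delta>0$ such that $\Hs(k)$ has no non-zero eigenvalue when
$d(k)<\delta$. For $(a_{11},a_{12})=(2,1)$ it has none for any $k$.
\item[(d)] There is $V_0$ such that, for every armchair-type edge with $|\bv_1|\ge V_0$, the operator
$\Hs(\pi)$ has an eigenvalue in $(0,\,0.97\,\eta(\pi))$.
\item[(e)] Let $(a_{11},a_{12})=(a,1)$ with $a$ large, and let $d(k)\ge1/a$. Then $\Hs(k)$ has at
least $\frac29a-O(a^{3/4})$ eigenvalues in $(0,e^{-ca^{1/4}})$, counted with multiplicity.
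\end{enumerate}
\end{theorem}

Together with \cite[Theorem 1.2]{FFW}, these results give the following classification.

\begin{corollary}\label{cor}
A straight edge carries zero energy edge states if and only if it is rational of zigzag type. With
the exception of finitely many directions, all of armchair type, it carries edge states if and only
if it is rational.
\end{corollary}

Part (c) shows that dispersive curves never bifurcate from a band crossing, although they may come
too close to one for a plot to show the difference. With (b) and (d), it answers question (c) of
\cite[\S1.2]{FFW} in the negative. Part (e) accounts for the growing number of nearly flat curves
seen in \cite[\S7]{FFW}.

\subsection{Relation to previous work and some open questions}

The classical armchair edge has no edge states \cite{GP}. Other rational edges were studied in the
physics literature; see \cite{AB,DUM}. For irrational cuts, Gontier \cite{Go} showed that edge
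spectrum fills the gaps of a periodic Schr\"odinger operator. Amenoagbadji and Weinstein \cite{AW}
defined edge states for irrational domain walls in continuum honeycomb media, and announced their
existence in a bulk gap under a Diophantine condition. Our definition is the lattice counterpart of
theirs. Schulz-Baldes and Stoiber \cite{SS} express the signed density of zero modes, at any cutting
angle, through bulk winding numbers. This yields zero modes for irrational terminations made of whole
unit cells. A straight cut selects the atoms by their true positions instead. The relevant winding
number is then zero, and it does not decide whether zero modes exist.

Section \ref{sec:spec} is a matrix version of the absolute continuity of self-adjoint Toeplitz
operators \cite{Ro}, proved by Kato's method of smooth operators. For block Toeplitz operators,
singular continuous spectrum was excluded in \cite{CS}. At zero energy we are led to a completeness
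problem for exponentials with frequencies in a quasicrystal, exactly at the critical density. The
duality behind our reduction is that of Matei and Meyer \cite{MM}. The link with bounded remainder
sets \cite{Ke} is due to Kozma and Lev \cite{KL} (see also \cite{GL}), who showed that such systems
are not Riesz bases; we need to know that they are nevertheless complete. For recent results on
completeness above the critical density, see \cite{BFLT}. The Fourier argument that ends
Section \ref{sec:uniq} is in the spirit of Petersen \cite{Pe}.

Three questions remain open. We expect, as in \cite{FFW}, that the classical armchair edge is the
only exception in Corollary \ref{cor}. We do not prove this, and we have not computed $V_0$. We do
not treat the threshold energies $\pm\eta(k)$ for general $k$. Finally, Theorem \ref{th:irr} says
nothing about solutions which are neither in $l^2$ nor of the form \eqref{ansatz} with a square
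integrable profile.

\subsection{Structure of the paper}

Section \ref{sec:setup} sets up the operators. Section \ref{sec:spec} treats energies inside the
bands. Section \ref{sec:zero} treats zero energy for irrational edges and completes the proof of
Theorem \ref{th:irr}, using two propositions proved in Section \ref{sec:uniq}. Section
\ref{sec:disp} proves Theorem \ref{th:rat}(b)--(e). The appendix contains estimates on the roots of a
trinomial.

\subsection{Notation}

We write $\T=\R/\Z$, $e(s)=e^{2\pi is}$ and $\tau=e(1/3)$. The distance from $s$ to $\Z$ is $\|s\|$.
The relation $A\sim B$ means $A/B\to1$, and $A\asymp B$ means that $A/B$ lies between two positive
constants. On the unit circle, $H^2$ is the Hardy space, $P_+$ is the projection onto it,
$P_-=I-P_+$, and $T(\varphi)u=P_+(\varphi u)$. We use the standard index and factorization theory
of Toeplitz operators \cite{BS}.

\section{Mathematical framework}\label{sec:setup}

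\subsection{The honeycomb and its symbol}

Let $\Lambda$ be the lattice generated by unit vectors $\mathring\bv_1,\mathring\bv_2$ at angle
$\pi/3$. The $A$-sites are $\Lambda$ and the $B$-sites are $\be^1+\Lambda$. An $A$-site $\omega$ has
the neighbors $\omega+\be^\nu$, $\nu=1,2,3$, where $\sum\be^\nu=0$ and $|\be^\nu|=1/\sqrt3$. Let
$\Hb$ be the adjacency operator. Under the Fourier transform
$\hat\psi(\xi)=\sum\psi_\omega e^{i\xi\cdot\omega}$, taken on each sublattice, it becomes
multiplication by
\[
\mathcal H(\xi)=\begin{pmatrix}0&\overline{h(\xi)}\\ h(\xi)&0\end{pmatrix},\qquad
h(\xi)=\sum_\nu e^{i\xi\cdot\be^\nu}.
\]
With $l_\nu=\be^{\nu+1}-\be^\nu$ (indices mod $3$), we have $|h|^2=3+2\sum\cos(\xi\cdot l_\nu)$. The
critical values of $|h|^2$ are $0,1,9$. Modulo the dual lattice $\Lambda^*$, the zeros of $h$ are the
Dirac points $\pm K$, where $K\cdot l_\nu\equiv2\pi/3$. Taylor expansion gives
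\begin{equation}\label{cone}
|h(\pm K+\xi)|^2=\tfrac34|\xi|^2\pm\tfrac{\sqrt3}2\prod_\nu(\xi\cdot l_\nu)+O(|\xi|^4).
\end{equation}

\subsection{The edge Hamiltonian and its fibers}\label{sec:fibers}

Let $\bt,\bn$ be unit vectors parallel and normal to $\mathbf l$, and set $x(\omega)=\omega\cdot\bt$,
$y(\omega)=\omega\cdot\bn$. Then $\HH_\sharp=\HH\cap\{y\ge\beta\}$ for some $\beta$, and $\Hs$ is the
compression of $\Hb$ to $l^2(\HH_\sharp)$. Consider wave functions
\begin{equation}\label{ansatz}
\psi_\omega=e^{-i\kappa x(\omega)}F^\bullet(y(\omega)),\qquad \bullet\in\{A,B\}\ \text{the type of }\omega .
\end{equation}
On the profile $F=(F^A,F^B)$, extended by zero to $y<\beta$, the Hamiltonian acts for $y\ge\beta$ by
\[
F\longmapsto\Big(\sum_\nu e^{-i\kappa x(\be^\nu)}F^B\big(y+y(\be^\nu)\big),\
\sum_\nu e^{i\kappa x(\be^\nu)}F^A\big(y-y(\be^\nu)\big)\Big).
\]
For a rational edge the heights $y(\omega)$ form a discrete set. We take $F\in l^2$ and
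$k=\kappa|\bv_1|$, and obtain the operator $\Hs(k)$ of \cite{FFW}, up to the sign of $k$. For an
irrational edge the heights are dense. We take $F\in L^2([\beta,\infty);\C^2)$ and $k=\kappa$, and
again call the operator $\Hs(k)$. In both cases $\Hs(k)$ is a compression of multiplication by
$\mathcal H(\kappa\bt+t\bn)$, where $t$ is dual to $y$.

\subsection{Rational edges}

Let $q\le p\le N=p+q$ be the numbers $|a_{11}|,|a_{12}|,|a_{11}+a_{12}|$ in increasing order, and let
$V=|\bv_1|=(p^2+pq+q^2)^{1/2}\asymp N$. Number the rows of each sublattice from $0$, starting at the
edge. Then $\Hs(k)=\left(\begin{smallmatrix}0&T^*\\T&0\end{smallmatrix}\right)$ on $H^2\oplus H^2$,
where $T$ is a Toeplitz operator. We may assume that
\begin{equation}\label{hk}
T=T(h_k),\qquad h_k(\zeta)=\zeta^{-n}\big(1+e^{ik/N}\zeta^q+\zeta^N\big),\qquad |N+q-3n|\le2,
\end{equation}
and that $3n=N+q$ exactly for armchair type.

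Indeed, let $\mu=\sqrt3/(2V)$ be the spacing of the rows, and let $D_A,D_B$ be the distances from
$\mathbf l$ to the first rows. The exponents in the symbol are $(y(\be^\nu)+D_A-D_B)/\mu$. Their
differences are $q,p,N$. Their sum $3(D_A-D_B)/\mu$ lies in $\{0,\pm1,\pm2\}$ and vanishes exactly
for armchair type \cite[\S2.5]{FFW}. After exchanging $A$ and $B$ if necessary, the symbol is a
monomial times $1+e^{im_1k}\zeta^q+e^{im_2k}\zeta^N$, with $m_1N-m_2q=\pm1$ \cite[Appendix C]{FFW}.
Rotating $\zeta$, and changing the sign of $k$ if necessary, gives \eqref{hk}. The adjoint $T^*$ has
the same form, with $(q,n,k)$ replaced by $(p,N-n,-k)$.

The classical zigzag edges have $q=0$, and the classical armchair edge has $(q,N,n)=(1,2,1)$. We
have $\eta(k)=\min_{|\zeta|=1}|h_k|$, and taking $\zeta^N=-1$ shows that $\eta\le1$. The line
$\xi\cdot\bv_1=k$ is at distance $d(k)/V$ from the zeros of $h$. So \eqref{cone} gives
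\begin{equation}\label{eta}
\eta(k)\asymp d(k)/N,\qquad\text{and}\qquad \eta(\pi)\sim\frac{\sqrt3\,\pi}{2V}\quad
\text{for armchair type as }N\to\infty .
\end{equation}
With $z_2=e^{ik/N}\zeta^q$ and $z_3=\zeta^N$, a simple root of $h_k$ moves according to
\begin{equation}\label{speed}
\frac{d}{dk}\log\zeta=-\frac{iz_2}{N(qz_2+Nz_3)} .
\end{equation}
At a root on the unit circle, $\{z_2,z_3\}=\{\tau,\bar\tau\}$ and $|qz_2+Nz_3|=V$. Such a root is
therefore simple, and the real part of \eqref{speed} is $\pm\sqrt3/(2V^2)$. At a zigzag-type crossing
there is one such root. At the armchair-type crossing $k=0$ there are two, $\tau$ and $\bar\tau$, and
the two signs are opposite.

\section{Spectrum inside the bands}\label{sec:spec}

In this section $L$ is either $\Hs$ or $\Hs(k)$. It is the compression of multiplication by
$\mathcal H$ to a subspace that is invariant under multiplication by $e^{i\xi\cdot\lambda}$ for all
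$\lambda\in\Lambda$ with $y(\lambda)\ge0$. Integrals are taken over the Brillouin zone, a line, or a
circle, as appropriate.

\begin{lemma}\label{lem:key}
Let $\chi\ge0$ be smooth and $\Lambda^*$-periodic, and let it vanish where $|h|>E_0$. For $|E|>E_0$
and all $u$,
\[
(|E|-E_0)\int\chi|\hat u|^2\le C_\chi\|(L-E)u\|\,\|u\| .
\]
\end{lemma}

\begin{proof}
Write $\chi=\sum c_\lambda e^{i\xi\cdot\lambda}$ and put
\[
\varphi=\sum_{y(\lambda)=0}c_\lambda e^{i\xi\cdot\lambda}+2\sum_{y(\lambda)>0}c_\lambda e^{i\xi\cdot\lambda}.
\]
Then $\varphi$ is bounded, $\Re\varphi=\chi$, and the multiplier $\Phi$ with symbol $\varphi$ preserves
the space on which $L$ acts. Hence
\[
\Re\langle(L-E)u,\Phi u\rangle=\int\chi\;\hat u^*(\mathcal H-E)\hat u .
\]
On the support of $\chi$, the matrix $\mathcal H-E$ is definite of a fixed sign, with eigenvalues of
modulus at least $|E|-E_0$.
\end{proof}

Suppose that a bounded operator $B$ satisfies
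\begin{equation}\label{kato}
\|Bu\|^2\le C\|(L-E)u\|\,\|u\|\qquad\text{for all $u$ and all $E$ in an interval }I .
\end{equation}
Then $\|B\one_{I'}(L)\|^2\le C|I'|$ for all intervals $I'\subset I$. By Kato's criterion
\cite[\S XIII.7]{RS}, $B\one_I(L)$ is $L$-smooth. Thus
$\int\|Be^{-itL}\one_I(L)u\|^2dt<\infty$ for all $u$, and $B$ annihilates the singular subspace of
$L$ in $I$.

\begin{proof}[Proof of Theorem \ref{th:rat}(a)]
Let $E_0>\eta(k)$. We can choose $\chi$ in Lemma \ref{lem:key} to be positive on an arc of the
circle. The operator $Bu=\chi^{1/2}\hat u$ satisfies \eqref{kato} on compact intervals in
$\{|E|>E_0\}$. It is injective, since a non-zero $H^2$ function cannot vanish on an arc.
\end{proof}

\begin{proposition}\label{prop:strip}
For an irrational edge and any $R$, the operator $B=\one_{y\le R}$ satisfies \eqref{kato} on every
compact interval $I\subset\R\setminus\{0\}$.
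\end{proposition}

\begin{proof}
Take $0<E_0<\min_I|E|$, and take $\chi\ge1$ on a small disc around $K$. Let $f=(L-E)u$ and
$v=(\Hb-E)u-f$. Then $v$ is supported in $\beta-1\le y<\beta$. The flow in the direction $\bn$ on
$\R^2/\Lambda^*$ is minimal. Hence there are $\ell,\gamma>0$ such that every segment of length $\ell$
parallel to $\bn$ meets $\{\chi\ge1\}$ in measure at least $\gamma$.

The Logvinenko--Sereda theorem \cite{Ko} states that, for a set $\Omega\subset\R$ with this thickness
property and a function $G$ with spectrum in an interval of length $b$, one has
$\|G\|_{L^2(\R)}\le C(\ell,\gamma,b)\|G\|_{L^2(\Omega)}$. It gives
$\|v\|^2\le C\int\chi|\hat v|^2$. For $\Hs(k)$ this is immediate. For $\Hs$, take $v$ finitely
supported, apply the theorem to $\hat v(\xi+t\bn)\sin(t)/t$, integrate in $\xi$, and pass to the
limit. Since $\hat v=(\mathcal H-E)\hat u-\hat f$, Lemma \ref{lem:key} yields
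\[
\|f+v\|^2\le C\|f\|\,\|u\| .
\]

The numbers $y(\be^\nu)$ are distinct and non-zero, with sum zero. So the equation
$(\Hb-E)u=f+v$, read at the lowest neighbor of a site, expresses $u$ at that site through $f+v$ and
values of $u$ at sites lower by at least a fixed $\delta>0$. Therefore
$\|\one_{y\le R}u\|\le C\|f+v\|+C\|\one_{y\le R-\delta}u\|$. Now iterate until $R<\beta$.
\end{proof}

\section{Zero energy states for irrational edges}\label{sec:zero}

\begin{theorem}\label{th:zero}
For an irrational edge, $\ker\Hs=\{0\}$, and $\ker\Hs(k)=\{0\}$ for every $k$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:irr}, given Theorem \ref{th:zero}]
By Proposition \ref{prop:strip}, a vector in the singular subspace of $L$ in
$I\Subset\R\setminus\{0\}$ vanishes on every strip, so it is zero. By Theorem \ref{th:zero} there is
no spectral mass at $0$. If $\psi=\one_I(\Hs)\psi$, then $\|\one_Se^{-it\Hs}\psi\|^2$ is integrable
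and Lipschitz in $t$, so it tends to $0$. Such vectors span a dense subspace.
\end{proof}

\subsection{Two propositions}

For irrational $\alpha\in(0,1)$ and $\theta\in\T$, put
\[
P_\theta(t)=1+e(\theta+\alpha t)+e(-\theta+(1-\alpha)t),\qquad\text{so that}\quad
P_\theta(t+1)=P_{\theta+\alpha}(t).
\]
The first proposition moves zeros of $P_\theta$ from the upper half-plane onto the integers, at a
bounded cost. The second is a uniqueness theorem at critical density. Both are proved in
Section \ref{sec:uniq}.

\begin{proposition}\label{prop:straight}
There are meromorphic functions $M_\theta\not\equiv0$, measurable in $\theta$, with
$M_\theta(t+1)=M_{\theta+\alpha}(t)$ and the following property. Let $G$ be entire and vanish at the
zeros of $P_\theta$ in $\Im t>0$. Then $G^\flat=M_\theta G$ is entire,
\[
G^\flat(j)=0\quad\text{if }j\in\Z\text{ and }\theta+j\alpha\in(\tfrac13,\tfrac23)\bmod1,
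\qquad |G^\flat(t)|\le C_\alpha\max_{|t'-t|\le1}|G(t')| .
\]
\end{proposition}

\begin{proposition}\label{prop:uniq}
Let $\alpha$ be irrational, and let $I,J\subset\T$ be closed arcs of the same length
$\gamma\in\{\frac13,\frac23\}$. If $f\in L^2(\T)$ vanishes a.e.\ on $J$, and $\hat f(m)=0$ whenever
$m\alpha\notin I$, then $f=0$.
\end{proposition}

\subsection{Proof of Theorem \ref{th:zero}}

At zero energy the sublattices decouple. Exchanging them replaces $\be^\nu$ by $-\be^\nu$, so it
suffices to treat a solution $u$ on the $A$-sites. Label the bonds so that $\be^1$ is the lowest, and
rescale $y$ so that $y(\be^1)=-1/3$. The vectors $l=\be^2-\be^1$ and $l'=\be^3-\be^1$ form a basis of
$\Lambda$. Their heights are $\alpha$ and $1-\alpha$, with $\alpha\in(0,1)$ irrational. The equation
$\Hs u=0$ says that
\begin{equation}\label{source}
v_\omega=u_\omega+u_{\omega-l}+u_{\omega-l'}\quad\text{is supported in}\quad
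\beta\le y(\omega)<\beta+\tfrac13 .
\end{equation}
Let $\varpi(t)=\max(1,e^{-2\pi\Im t/3})$.

\smallskip\noindent\emph{The operator $\Hs(k)$.}
Translate the profile so that $\beta=0$, and multiply it by a suitable $e^{it_0y}$. Then
\eqref{source} says that
\[
F(y)+e(\theta)F(y-\alpha)+e(-\theta)F(y-1+\alpha)
\]
is supported in $[0,\frac13]$, for some $\theta$. Put $U(t)=\int_0^\infty F(y)e(yt)\,dy$ for
$\Im t>0$. The function $G=P_\theta U$ extends to an entire function with $|G|\le C\varpi$, square
integrable on horizontal lines, locally uniformly. By Proposition \ref{prop:straight} and
subharmonicity, $|G^\flat|\le C\varpi$ and $G^\flat\in L^2(\R)$. The Paley--Wiener theorem gives
$G^\flat(t)=\int_0^{1/3}f(y)e(yt)\,dy$ with $f\in L^2$.

As a function on $\T$, $f$ vanishes on an arc of length $2/3$. Its Fourier coefficient
$\hat f(m)=G^\flat(-m)$ vanishes unless $\theta-m\alpha\in[-\frac13,\frac13]\bmod 1$. Proposition
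\ref{prop:uniq} with $\gamma=2/3$ gives $f=0$. Hence $G=0$ and $F=0$.

\smallskip\noindent\emph{The operator $\Hs$.}
For $\omega=j_1l+j_2l'$ put $m(\omega)=j_1-j_2$, so that $y(\omega)=m(\omega)\alpha+j_2$. Define
\[
U_\theta(t)=\sum_\omega u_\omega\,e\big(m(\omega)\theta+(y(\omega)-\beta)t\big),
\]
and define $G_\theta$ in the same way from $v$. These are holomorphic functions of $t$ with values
in $L^2(\T)$, the first for $\Im t>0$ and the second for all $t$. For a.e.\ $\theta$, therefore,
$G_\theta$ is entire and equals $P_\theta U_\theta$ in $\Im t>0$. Each value of $m$ occurs at most once
in the support of $v$. Thus
\[
\|G_\bullet(t)\|_{L^2(\T)}\le\varpi(t)\|v\|,\qquad G_\theta(t+1)=e(-\beta)G_{\theta+\alpha}(t).
\]
By Proposition \ref{prop:straight} and subharmonicity, $G^\flat_\theta$ has the same two properties,
with an extra constant in the first.

Let $c_m(t)=\int_\T G_\theta^\flat(t)e(-m\theta)\,d\theta$, and let $s_m\in[0,1)$ be congruent to
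$m\alpha-\beta$. Then $c_m$ is entire, $c_m(t+1)=e(s_m)c_m(t)$, and $|c_m|\le C\varpi$. Expanding
$e(-s_mt)c_m(t)$ in a Fourier series shows that $c_m(t)=c_m(0)e(s_mt)$, and that $c_m=0$ unless
$s_m\le\frac13$. The function $f(\theta)=G^\flat_\theta(0)$ has the Fourier coefficients $c_m(0)$ and
vanishes on $(\frac13,\frac23)$. Proposition \ref{prop:uniq} with $\gamma=1/3$ gives $f=0$. Hence all
$c_m$ vanish, $G_\theta=0$, and $u=0$. \qed

\section{Zeros of the edge trinomial and a uniqueness theorem}\label{sec:uniq}

\subsection{Proof of Proposition \ref{prop:straight}}

We first locate a family of zeros. On the strip $0<\Re z<1$ let
$\Theta(z)=(1-\alpha)\log z-\alpha\log(1-z)$, with principal logarithms. Since $\Re\Theta'>0$, the map
$\Theta$ is injective and $\Re\Theta$ increases along horizontal lines. Consider the lens
$\{|z|<1,\ |1-z|<1\}$. The function $\Re\Theta$ is negative on its left side and positive on its
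right side, and $\Theta=\pm i\pi/3$ at the corners $e^{\pm i\pi/3}$. So there is an analytic arc
$z(s)$, $\frac13\le s\le\frac23$, which joins the corners through the lens and satisfies
$\Theta(z(s))=2\pi i(s-\frac12)$. Put
\[
\phi(s)=\frac{\log z(s)+\log(1-z(s))}{2\pi i}.
\]
Then $\phi(\frac13)=\phi(\frac23)=0$, and $\Im\phi>0$ in between. Moreover
\[
e(s+\alpha\phi(s))=-z(s),\qquad e(-s+(1-\alpha)\phi(s))=-(1-z(s)),
\]
so $P_s(\phi(s))=0$. Extend $\phi$ by zero to a Lipschitz function on $\T$, and let
$\phi_j=\phi(\theta+j\alpha)$. If $\theta+j\alpha\in(\frac13,\frac23)$, then $t_j=j+\phi_j$ is a zero of
$P_\theta$ in $\Im t>0$. These zeros are distinct, because $e(\theta+\alpha t_j)=-z(\theta+j\alpha)$
determines $j$. Define
\[
M_\theta(t)=\lim_{R\to\infty}\prod_{|j|\le R}\frac{t-j}{t-j-\phi_j}.
\]

We claim that the product converges and that $|M_\theta(t)|\le C_\delta$ when $t$ is at distance at
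least $\delta$ from the poles. For $0<\sigma<1$,
\[
\lim_{R\to\infty}\sum_{|j|\le R}\frac{e(j\sigma)}{t-j}=\frac{2\pi i\,e(t\sigma)}{e(t)-1},
\]
and for $\sigma=0$ the limit is $\pi\cot\pi t$. For fixed $t$ the partial sums are bounded uniformly
in $\sigma$, and the limits are bounded uniformly for $|\Im t|\ge1$. A Lipschitz function has an
absolutely convergent Fourier series. Hence $S(t)=\sum_j\phi_j/(t-j)$ converges and is bounded for
$|\Im t|\ge1$, uniformly in $\theta$.

Let $C_0=1+2\|\phi\|_\infty$. The logarithms of the factors with $|t-j|>C_0$ add up to
\[
\sum_{|t-j|>C_0}\frac{\phi_j}{t-j}+O(1)=S(t\pm i)+O(1)=O(1),
\]
where the sign is that of $\Im t$. There are boundedly many other factors, each of modulus at most
$C_0/\delta$. This proves the claim.

The poles of $M_\theta$ are simple and are zeros of $G$, so $G^\flat$ is entire. The poles are not
real, so $G^\flat$ vanishes at the stated integers. Around any $t$ there is a circle of radius in
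$[\frac12,1]$ which stays a fixed distance from the poles, and the maximum principle gives the bound
on $G^\flat$. Shifting the index gives $M_\theta(t+1)=M_{\theta+\alpha}(t)$. \qed

\subsection{Proof of Proposition \ref{prop:uniq}}

Suppose that $f\ne0$.

\smallskip\noindent\emph{Step 1: an entire function whose zeros are known.}
Let $c$ be the midpoint of $I$. For $m\alpha\in I$ write $m\alpha\equiv c+y_m$ with $|y_m|\le\gamma/2$,
and set
\[
\Phi_\theta(t)=\sum_m\hat f(m)\,e(m\theta+y_mt).
\]
Then $\|\Phi_\bullet(t)\|_{L^2(\T)}\le e^{\pi\gamma|\Im t|}\|f\|$. Integrate the square against
$e^{-2\pi\gamma|\Im t|}(1+|t|)^{-4}$ over $\C$, and use Fubini's theorem and subharmonicity. For
a.e.\ $\theta$, the function $\Phi_\theta$ is entire and
\begin{equation}\label{growth}
|\Phi_\theta(t)|\le C_\theta(1+|t|)^2e^{\pi\gamma|\Im t|},\qquad \Phi_\theta(0)=f(\theta),\qquad
\Phi_\theta(t+1)=e(-c)\Phi_{\theta+\alpha}(t).
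\end{equation}
By ergodicity of the rotation, $\Phi_\theta\not\equiv0$ for a.e.\ $\theta$.

Let $\nu_Y(\theta)$ count the zeros of $\Phi_\theta$, with multiplicity, in
$\{0\le\Re t<1,\ |\Im t|\le Y\}$. Then $\nu_Y\ge\one_J$. If $n_\theta(r)$ counts the zeros in
$|t|\le r$, the ergodic theorem gives $\liminf n_\theta(r)/r\ge2\int\nu_Y$. Jensen's formula and
\eqref{growth} give $\int_1^Rn_\theta(r)\,dr/r\le2\gamma R+O(\log R)$. So $\int\nu_Y\le\gamma$, and
$\nu_Y=\one_J$ a.e.\ for every $Y$. Thus, for a.e.\ $\theta$, the zeros of $\Phi_\theta$ are simple and
are exactly the integers $j$ with $\theta+j\alpha\in J$.

\smallskip\noindent\emph{Step 2: a cohomological equation.}
An entire function of exponential type with polynomial growth on $\R$ has the form
$Ct^me^{iat}\lim_R\prod_{0<|t_j|\le R}(1-t/t_j)$, where $a$ is real and the $t_j$ are its zeros
\cite[Lecture 17]{Le}. So $w(\theta)=\log|\Phi_\theta(i)|$ is measurable and finite a.e., and for each
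integer $Q\ge1$,
\[
W_Q(\theta):=w(\theta+Q\alpha)-w(\theta)=\lim_{R\to\infty}\sum_{|j|\le R}\ell_j\one_J(\theta+j\alpha),
\qquad \ell_j=\log\frac{|Q+i-j|}{|i-j|}.
\]
By Frullani's integral, $\ell_j$ is the $j$-th Fourier coefficient of the piecewise smooth function
\[
(1-e(Q\sigma))\,\Omega(\sigma),\qquad
\Omega(\sigma)=\sum_{r\in\Z}\frac{e^{-2\pi|\sigma+r|}}{2|\sigma+r|}\asymp\frac1{|1-e(\sigma)|}.
\]
Its Fourier series converges boundedly, and $\sum\ell_j=0$. Hence the series for $W_Q$ converges in
$L^2$, has mean zero, and
$\widehat W_Q(m)=\widehat{\one_J}(m)(1-e(Qm\alpha))\Omega(m\alpha)$ for $m\ne0$. Compare this with the
discrepancy $D_Q(\theta)=\sum_{j=0}^{Q-1}\one_J(\theta+j\alpha)-Q\gamma$. With absolute constants,
\begin{equation}\label{compare}
|\widehat W_Q(m)|\asymp|\widehat D_Q(m)|
=\frac{|\sin\pi m\gamma|}{\pi|m|}\,\frac{|\sin\pi Qm\alpha|}{|\sin\pi m\alpha|}\qquad(m\ne0).
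\end{equation}

\smallskip\noindent\emph{Step 3: the arithmetic obstruction.}
Let $Q_j$ be the denominators of the convergents of $\alpha$. Call $Q_j$ \emph{good} if
$Q_j\|Q_j\alpha\|<\frac12$. We claim that infinitely many good $Q_j$ are prime to $3$. Consecutive
denominators are coprime, so $3\nmid Q_j$ for infinitely many $j$. If such a $Q_j$ is not good, then
the next partial quotient is $1$, so $Q_j=Q_{j+1}-Q_{j-1}$. Also $Q_{j-1}$ and $Q_{j+1}$ are good,
since one of any two consecutive denominators is good. One of them is prime to $3$, which proves the
claim.

Let $Q\to\infty$ through good denominators prime to $3$. The Denjoy--Koksma inequality gives
$|D_Q|\le2$, so $W_Q$ is bounded in $L^2$ by \eqref{compare}. Since $Q\alpha\to0$ in $\T$ and $w$ is
measurable, $W_Q\to0$ in measure. Therefore $W_Q\to0$ in $L^1$. But \eqref{compare} with $m=Q$ gives
\[
|\widehat W_Q(Q)|\asymp\frac{\sqrt3}{2\pi Q}\cdot\frac{\sin(\pi Q\|Q\alpha\|)}{\sin(\pi\|Q\alpha\|)}
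\ge\frac{\sqrt3}{\pi^2},
\]
a contradiction. \qed

\section{Non-zero energy, dispersive edge states}\label{sec:disp}

From now on the edge is rational. A number $E\neq0$ is an eigenvalue of $\Hs(k)$ if and only if $E^2$
is an eigenvalue of $T^*T$, or equivalently of $TT^*$.

\subsection{Curves of non-zero energy are not flat}

\begin{proof}[Proof of Theorem \ref{th:rat}(b)]
Suppose that $E>0$ is an eigenvalue for all $k$ in a subinterval of a component $(k_1,k_2)$ of
$\{\eta>E\}$. Then $\eta(k_1)=E<1$, so $E^2$ is not a critical value of $|h|^2$. Wherever
$|h_{k_1}(e^{i\theta})|=E$ we have $\partial_\theta|h_k|=0$, and hence $\partial_k|h_k|\ne0$. This
derivative is positive, because $\eta>E$ to the right of $k_1$. Consequently
\begin{equation}\label{sign}
\partial_k|h_k|\ge c>0\qquad\text{for $k$ near $k_1$ and $|h_k|$ near $E$.}
\end{equation}

Continue $\Hs(k)$ and $|h_k|^2$ analytically in $k$. By \eqref{sign}, $|h_k|^2-E^2$ has no zero on the
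circle for $k$ in a small open upper half-disc centered at $k_1$. So $\Hs(k)-E$ is an analytic Fredholm
family of index zero on a connected open set containing this half-disc and $(k_1,k_2)$. By the
analytic Fredholm theorem, it has a kernel throughout that set.

Fix $k'<k_1$ close to $k_1$, so that $\eta(k')<E$. Take unit vectors $u_\epsilon$ with
$\Hs(k'+i\epsilon)u_\epsilon=Eu_\epsilon$. As $\epsilon\downarrow0$ we have
$(\Hs(k')-E)u_\epsilon\to0$. Pairing the equation with $u_\epsilon$ and taking imaginary parts gives
$\langle\partial_k\Hs(k')u_\epsilon,u_\epsilon\rangle\to0$. By part (a), $E$ is not an eigenvalue of
$\Hs(k')$, so $u_\epsilon\to0$ weakly. The boundary term has finite rank, so
$(\mathcal H-E)\hat u_\epsilon\to0$ in $L^2$. Thus $\hat u_\epsilon$ concentrates where $|h_{k'}|=E$,
in the eigenspace of $\mathcal H$ for the eigenvalue $|h_{k'}|$. Then \eqref{sign} gives
$\liminf\langle\partial_k\Hs(k')u_\epsilon,u_\epsilon\rangle\ge c$, a contradiction.
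\end{proof}

\subsection{No dispersive states near a band crossing}

If $q=0$, then $T$ or $T^*$ is multiplication by a polynomial, and Theorem \ref{th:rat}(c) is clear.
So let $q\ge1$. By the Fej\'er--Riesz theorem there is a unique polynomial $g$ of degree $N$, with no
zeros in $|\zeta|<1$ and with $g(0)>0$, such that $|g|^2=|h_k|^2-\eta(k)^2$ on the circle. The extreme
coefficients of $|h_k|^2$ have modulus $1$, so $g(0)\ge1$. By uniqueness, $g$ depends continuously on
$k$.

Let $\Gamma v$ be the principal part at $0$ of $h_kv/g$. It involves only the first $n$ Taylor
coefficients of $v$. Thus $\Gamma$ is an $n\times n$ Hankel matrix, continuous in $k$. Since
$P_-(h_ku)=\Gamma(gu)$,
\begin{equation}\label{hankel}
\|Tu\|^2-\eta(k)^2\|u\|^2=\|gu\|^2-\|\Gamma(gu)\|^2 .
\end{equation}

\begin{lemma}\label{lem:none}
If $\|\Gamma\|<1$, or if $n=1$, then $\Hs(k)$ has no non-zero eigenvalue. The same holds with $T^*$ in
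place of $T$.
\end{lemma}

\begin{proof}
By Theorem \ref{th:rat}(a), it suffices to show that \eqref{hankel} is positive for $u\ne0$. This is
clear if $\|\Gamma\|<1$. If $n=1$, then $\|\Gamma(gu)\|=|u(0)|\le|(gu)(0)|$. So \eqref{hankel} is
positive unless $gu$ is constant. But $g$ has a zero on the circle, so $1/g\notin H^2$.
\end{proof}

For $(a_{11},a_{12})=(2,1)$ we have $(q,N)=(1,3)$ and $n\in\{1,2\}$, so $n=1$ or $N-n=1$. This proves
the last assertion of Theorem \ref{th:rat}(c). The lemma also covers the classical armchair edge.

For the other edges we use the following fact. Let $\vartheta$ be rational and unimodular on the
circle, with no pole in the closed disc except at $0$. Its Hankel operator has finite rank, and
$\|P_-(\vartheta v)\|^2=\|v\|^2-\|T(\vartheta)v\|^2$. If the winding number of $\vartheta$ is
non-negative, then $T(\vartheta)$ is injective, so the Hankel operator has norm less than $1$. If the
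winding number is $-1$, then $\ker T(\vartheta)$ is spanned by a function with no zeros in the closed
disc, and the Hankel operator has $1$ as a simple top singular value.

\begin{proof}[Proof of Theorem \ref{th:rat}(c) for zigzag type]
At the crossing, $h_k=(1-\zeta/\zeta_0)r$, where $|\zeta_0|=1$ and $r$ has no zero on the circle. Let
$w$ be the winding number of $r$. For $T^*$ the corresponding winding number is $-1-w$, so we may
assume that $w\ge0$. Since $\eta=0$, the function $h_k/g$ is unimodular with winding number $w$.
Hence $\|\Gamma\|<1$ at the crossing, and by continuity also near it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rat}(c) for non-classical armchair type]
By complex conjugation we may take $k>0$ small. Let $a_\pm$ be the roots of $h_k$ near $\tau^{\pm1}$.
By \eqref{speed}, $\log|a_\pm|=\pm\lambda_0k+O(k^2)$ with $\lambda_0\ne0$. Put
$\ell_a(\zeta)=|a|^{1/2}(1-\zeta/a)$, and write
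\[
h_k=\zeta^{-1}\ell_{a_+}\ell_{a_-}r_k,\qquad g=\ell_{c_+}\ell_{c_-}\tilde g .
\]
Here $c_\pm$ are the roots of $g$ near $\tau^{\pm1}$, and $\mu_\pm=\log|c_\pm|\ge0$. The operator $T$
is invertible by \cite[Theorem 1.2]{FFW}, so $h_k$ has winding number $0$. Exactly one of $a_\pm$ lies
in the disc, so $r_k$ also has winding number $0$. Let $r^o_k$ be the outer function with
$|r_k^o|=|r_k|$ and $r_k^o(0)>0$. Then $\vartheta_k=\zeta^{-1}r_k/r_k^o$ has winding number $-1$. Let
$\Gamma^0_k$ be its Hankel matrix and $f_k$ a unit top singular vector, viewed as a polynomial of
degree less than $n$. We may take $f_k=f_0+O(k)$, where $f_0$ has real coefficients and
$f_0(\tau)\neq0$.

Near $(k,E)=(0,0)$, factor $|h_k|^2-E^2$ into three parts: the two roots near $\tau$, the two roots
near $\bar\tau$, and the rest. The coefficients of these factors are analytic in $(k,E^2)$. Compare
$E=0$ with $E=\eta(k)=O(k)$. This gives $\arg c_\pm=\arg a_\pm+O(k^2)$, and shows that the Taylor
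coefficients of $\log(\tilde g/r_k^o)$ are $O(k^2)$.

Let $\eta_\pm$ be the minimum of $|h_k|$ on the circle near $\tau^{\pm1}$. Since
$\min|\ell_{c_\pm}|^2=2\cosh\mu_\pm-2$, we have $\mu_\pm^2\asymp\eta_\pm^2-\eta^2$. By \eqref{cone},
\[
|\eta_+^2-\eta_-^2|=\sqrt3\,(k/V)^3\prod_\nu|\bt\cdot l_\nu|+O(k^4).
\]
The product vanishes only for the classical armchair edge. Therefore $\mu_++\mu_-\asymp k^{3/2}$.

Expanding $\log(\ell_{a_\pm}/\ell_{c_\pm})$ at $\zeta=0$, we obtain, coefficient by coefficient,
\[
\frac{h_k}{g}=\vartheta_k\Big(1+\sum_\pm(\log|a_\pm|-\mu_\pm)\,C_\pm+O(k^2)\Big),\qquad
C_\pm(\zeta)=\frac12+\sum_{j\ge1}(\tau^{\mp1}\zeta)^j .
\]
So $\Gamma=\Gamma_k^0(I+X)$, where $X=O(k)$ is multiplication modulo $\zeta^n$ by the terms after
the $1$. For a polynomial $f$ of degree less than $n$, we have
$2\Re\langle C_\pm f,f\rangle=|f(\tau^{\pm1})|^2$. First order perturbation of the simple top singular
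value now gives
\begin{align*}
\|\Gamma\|^2&=1+\sum_\pm(\log|a_\pm|-\mu_\pm)|f_k(\tau^{\pm1})|^2+O(k^2)\\
&=1-(\mu_++\mu_-)|f_0(\tau)|^2+O(k^2).
\end{align*}
The terms of order $k$ cancel because $|f_0(\tau)|=|f_0(\bar\tau)|$. Hence $\|\Gamma\|<1$ for small
$k>0$, and Lemma \ref{lem:none} applies.
\end{proof}

\subsection{Existence for edges of armchair type}

Take $k=\pi$. Since $T$ is invertible, we have the Wiener--Hopf factorization $h_\pi=h_-h_+$, where
$h_+=\prod_{|b_j|>1}(1-\zeta/b_j)$ runs over the roots outside the disc, and $h_-^{\pm1}$ are analytic
in $|\zeta|\ge1$, including $\infty$. Put $\lambda=\sqrt3\pi/(2V^2)$. The next lemma is proved in
Appendix \ref{app}.

\begin{lemma}\label{lem:roots}
Let $N\to\infty$ through edges of armchair type. Then $h_\pi$ has roots $a$ and $b$, one within
$O(N^{-2})$ of each of $\tau$ and $\bar\tau$, with $1-|a|\sim|b|-1\sim\lambda$. There is $\varrho>0$,
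depending on the edge, such that
\begin{align*}
|h_+(\zeta)|&\sim\varrho\,|\zeta-b|,& |h_-(\zeta)|&\sim V/\varrho &&\text{for }\zeta=b+O(N^{-2}),\\
|h_+(\zeta)|&\sim\sqrt3\,\varrho,& |h_-(\zeta)|&\sim V|\zeta-a|/(\sqrt3\,\varrho)&&\text{for }\zeta=a+O(N^{-2}).
\end{align*}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:rat}(d)]
Since $\gcd(q,N)=1$, there is $\varepsilon\neq1$ with $\varepsilon^N=1$ and
$\varepsilon^q=e^{-2\pi i/N}$. The reflection $\zeta\mapsto\varepsilon\bar\zeta$ preserves $|h_\pi|$
and permutes its roots, so it preserves $|h_+|$ and $|h_-|$. Define
\[
\alpha_1=(1-\tfrac\lambda3)\frac b{|b|},\qquad\alpha_2=(1-\tfrac\lambda3)\frac a{|a|},\qquad
\alpha_3=\varepsilon\bar\alpha_2=\varepsilon\alpha_1+O(N^{-2}).
\]
Since $3\nmid N$, these points are at mutual distance at least $c/N$, which is much larger than
$\lambda$. So the normalized reproducing kernels
$\kappa_j=(1-|\alpha_j|^2)^{1/2}/(1-\bar\alpha_j\zeta)$ are asymptotically orthonormal.

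Put $A_{ij}=\lambda V\langle T^{-1}\kappa_j,\kappa_i\rangle$. We have $T^{-1}=T(1/h_+)T(1/h_-)$, and
reproducing kernels are eigenvectors of Toeplitz operators with anti-analytic symbol. Therefore
\[
|A_{ij}|=\frac{\lambda V\,(1-|\alpha_1|^2)}
{|h_+(\alpha_i)|\,|h_-(1/\bar\alpha_j)|\,|1-\alpha_i\bar\alpha_j|}.
\]
Lemma \ref{lem:roots} and the reflection give, for $j=2,3$,
\begin{gather*}
|h_+(\alpha_1)|\sim\tfrac43\lambda\varrho,\qquad |h_-(1/\bar\alpha_1)|\sim V/\varrho,\\
|h_+(\alpha_j)|\sim\sqrt3\,\varrho,\qquad |h_-(1/\bar\alpha_j)|\sim\tfrac43\lambda V/(\sqrt3\,\varrho).
\end{gather*}
It follows that $|A_{ii}|\to\frac34$, that $A_{21},A_{31},A_{23},A_{32}\to0$, and that
$|A_{1j}|\sim3\sqrt3/(8|1-\alpha_1\bar\alpha_j|)$ for $j=2,3$. In particular $|A_{12}|\to\frac38$ and
$|A_{13}|\ge\frac{3\sqrt3}{16}-o(1)$.

Multiplying by diagonal unitary matrices on both sides removes the phases of the five remaining
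entries. The norm of a matrix with non-negative entries is monotone in the entries, so
\[
\liminf\lambda V\|T^{-1}\|\ \ge\ \frac34\left\|\begin{pmatrix}1&\frac12&\frac{\sqrt3}4\\0&1&0\\0&0&1\end{pmatrix}\right\|
=\frac{3(\sqrt7+\sqrt{71})}{32}>1.037 .
\]
By \eqref{eta}, $\eta(\pi)\sim\lambda V$. So for large $N$ the bottom of the spectrum of $T^*T$ lies in
$(0,(0.97\,\eta(\pi))^2)$. This is below the essential spectrum, so it is an eigenvalue.
\end{proof}

\subsection{Many nearly flat curves}

\begin{proof}[Proof of Theorem \ref{th:rat}(e)]
Here $q=1$, $N=a+1$ and $n=N/3+O(1)$. Let $A=1+e^{ik/N}\zeta$, $J=\lfloor\sqrt N\rfloor$ and
$D=n-J-1$. For a polynomial $v$ of degree less than $D$, put
\[
u=v\sum_{j=0}^{J-1}(-\zeta^N)^jA^{J-j},\qquad\text{so that}\qquad
h_ku=\zeta^{-n}A^{J+1}v-\zeta^{-n}(-\zeta^N)^JAv .
\]
The first term has only negative powers, so $\|Tu\|\le2\|v\|$. The summands of $u$ occupy disjoint
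ranges of degrees, so $\|u\|\ge\|A^Jv\|$.

The quadratic form $\|Av\|^2$ has the eigenvalues $2+2\cos(j\pi/(D+1))$, $1\le j\le D$. The number of
them that exceed $1+N^{-1/4}$ is $\frac23D-O(N^{3/4})$. On the span of the corresponding eigenvectors,
Jensen's inequality gives $\|A^Jv\|^2\ge(1+N^{-1/4})^J\|v\|^2$. Thus $\|Tu\|<e^{-ca^{1/4}}\|u\|$ for
all $u\neq0$ in a space of dimension $\frac29a-O(a^{3/4})$. By \eqref{eta}, $\eta(k)\ge c/a^2$, which
is larger than $e^{-ca^{1/4}}$. The result follows from the min--max principle, since
$\dim\ker T\le1$ by \cite[\S4]{FFW}.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:roots}}\label{app}

Let $0\le k\le\pi$ and $p_k=\zeta^nh_k=1+z_2+z_3$. Recall that $q\le N/2$.

Let $\zeta_0$ be a root with $|\zeta_0|\ge1$. There $1\le|z_2|\le|z_3|^{1/2}$, so
$|z_3|\le1+|z_3|^{1/2}$ and hence $|z_3|<3$. Also $|qz_2+Nz_3|\ge N|z_3|/2$. So $\zeta_0$ is simple,
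lies in the annulus $1\le|\zeta|\le3^{1/N}$, and by \eqref{speed} moves with speed $O(N^{-2})$. The
function $s\mapsto p_k(\zeta_0e^{s/N})$ has derivative of modulus at least $\frac12$ at $0$, and its
second derivative is bounded on $|s|\le1$. Hence no other root lies within $c/N$ of $\zeta_0$.

Apply this expansion at $k=0$ and $\zeta_0=\tau^{\pm1}$, where $|p_0'|=V$. Near these points
$p_k-p_0=O(1/N)$. By Rouch\'e's theorem, for large $N$ the polynomial $p_k$ has exactly one root within
$c/N$ of each of them, and this root lies within $O(N^{-2})$. Along the two roots, $z_2$ and $z_3$
change by $O(1/N)$. So \eqref{speed} gives $\log|\zeta|=\pm\frac{\sqrt3k}{2V^2}(1+O(1/N))$, with
opposite signs. Call the inner root $a$ and the outer root $b$. Within $O(N^{-2})$ of these roots,
$|h_k|\sim V|\zeta-a|$ and $|h_k|\sim V|\zeta-b|$ respectively.

No other root meets the unit circle for $0\le k\le\pi$. Let $r_k=\prod(1-\zeta/b_j)$, the product
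over the roots $b_j\ne b$ outside the disc. These are $c/N$-separated, lie in an annulus of width
$O(1/N)$, and stay at distance $c/N$ from $\tau^{\pm1}$. So for $\zeta=\tau^{\pm1}+O(N^{-2})$ we have
$\sum_j|\zeta-b_j|^{-1}=O(N\log N)$, and therefore
\[
|\partial_k\log r_k(\zeta)|+N^{-2}|\partial_\zeta\log r_k(\zeta)|=O(N^{-1}\log N).
\]
The polynomial $r_0$ has real coefficients, so $|r_0(\tau)|=|r_0(\bar\tau)|=:\varrho$. Consequently
$|r_\pi(\zeta)|\sim\varrho$ near both $a$ and $b$. The lemma follows from $h_+=(1-\zeta/b)r_\pi$,
$|a-b|\to\sqrt3$ and $h_-=h_\pi/h_+$. \qed

\end{document}
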